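# A short proof of the Anderson–Hu characterization of adjacent grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Hu characterized the families of $d+1$ $n$-adic grids in $\mathbb R^d$ for which every cube lies in a grid cube of comparable size. We prove their theorem in under a page, directly from the definitions, by computing the best covering constant exactly. The formula gives necessity and sufficiency together and treats cubes of all sizes alike. It also yields the projection and geometric forms of the theorem, and shows that the constant in Conde's construction is optimal in every dimension.

## 1. Introduction

### The theorem

Fix integers $d\ge1$ and $n\ge2$. A *cube* is a set $Q=\prod_{s=1}^d[b_s,b_s+\ell)$, with side $\ell(Q)=\ell>0$. We write $\|x\|$ for the distance from $x\in\mathbb R$ to $\mathbb Z$.

Given $\delta\in\mathbb R^d$ and digit vectors $a_0,a_1,\ldots\in\{0,\dots,n-1\}^d$, define the *location function*
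$$L(k)=\sum_{0\le r<k}n^ra_r\qquad(k\in\mathbb Z),$$
so that $L(k)=0$ for $k\le0$. The *grid* $\mathcal G(\delta,L)$ consists of the cubes
$$\delta+L(k)+n^k\bigl(z+[0,1)^d\bigr),\qquad k\in\mathbb Z,\ z\in\mathbb Z^d.$$
We call $k$ the *level* of such a cube. This is [AH1, Definition 3.1], where level $k$ is called generation $-k$.

Throughout, $\mathcal G_i=\mathcal G(\delta_i,L_i)$ for $1\le i\le d+1$. For $C>0$, these grids are *$C$-adjacent* if every cube $Q$ lies in some $R\in\bigcup_i\mathcal G_i$ with $\ell(R)\le C\ell(Q)$. They are *adjacent* if they are $C$-adjacent for some $C$.

**Theorem A** (Anderson–Hu [AH1, Theorem 1.5]). *The grids $\mathcal G_1,\dots,\mathcal G_{d+1}$ are adjacent if and only if, for all $i\ne j$ and all $s\in\{1,\dots,d\}$, the numbers*
$$x=(\delta_i-\delta_j)_s,\qquad t_k=n^{-k}\bigl(L_i(k)-L_j(k)\bigr)_s$$
*satisfy both of the following conditions:*

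**(1)** *$x$ is $n$-far, that is, $\inf_{m\ge0}\|n^mx\|>0$;*

**(2)** $0<\liminf_{k\to\infty}|t_k|\le\limsup_{k\to\infty}|t_k|<1.$

### Earlier work

Far numbers go back to Mei [M]. Conde [Co] constructed $d+1$ adjacent dyadic grids in $\mathbb R^d$ and showed that $d$ grids never suffice. His constant is $2p$, where $p$ is the least odd integer greater than $d$. The same constant appears in Chan's earlier shifting lemma for quadtrees [Ch]; see [CHJ, Lemma 3.7].

Anderson, Hu, Jiang, Olson and Wei [AHJOW] proved Theorem A for $d=1$. I know of two proofs for general $d$.

- The proof in [AH1, §4] has six cases. Necessity is shown separately when (1) fails, when the lower limit in (2) is $0$, and when the upper limit is $1$. Sufficiency is shown separately for small, large and intermediate cubes, after choosing several auxiliary constants and a threshold scale.
- The proof in [AH2, §2], which allows different bases, follows the same plan with two cases for necessity and three for sufficiency.

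### What is new

The $s$-th coordinates of the level-$k$ vertices of $\mathcal G_i$ form the progression
$$E_{i,s}(k)=\bigl(\delta_i+L_i(k)\bigr)_s+n^k\mathbb Z.$$
Put
$$g_k=\min_{i\ne j,\ s}\operatorname{dist}\bigl(E_{i,s}(k),E_{j,s}(k)\bigr),\qquad \theta=\inf_{k\in\mathbb Z}n^{-k}g_k.$$

**Theorem B.** *The grids are $C$-adjacent if and only if $C\theta\ge n$. Thus they are adjacent exactly when $\theta>0$, and the best constant is then $n/\theta$.*

Two elementary moves in the proof are borrowed. The pigeonhole argument on the axes is in [Co]. Giving each remaining grid its own axis is the idea behind the lower bound in [Co] and the necessity proof in [AH1]. Separation of endpoints is also a familiar sufficient condition for adjacency [M, Co, AHJOW].

The new observation is that these two moves are exact converses, at every level and with no loss in the constant. The geometry therefore has to be done only once, with no cases, auxiliary constants or threshold scale. Conditions (1) and (2) enter only afterwards, as descriptions of the two ends of one numerical sequence.

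Section 2 is the entire proof of Theorems A and B, and it uses no outside result. Section 3 gives consequences. To my knowledge, the exact formula in Theorem B and the optimality statement in Corollary 2 for general $d$ are new.

## 2. Proofs of Theorems A and B

By the definition of $L_i$, we have $E_{i,s}(k+1)\subset E_{i,s}(k)$. Hence each grid cube lies in a cube of the next level of the same grid.

### Proof of Theorem B

Call a cube $Q=\prod_s[b_s,b_s+\ell)$ *$k$-bad* if it lies in no cube of level at most $k$ of any of the grids. By nesting, only level $k$ needs to be tested. So $Q$ is $k$-bad exactly when each grid $i$ has an axis $s$ for which the open interval $I_s=(b_s,b_s+\ell)$ meets $E_{i,s}(k)$. We claim that
$$\text{a $k$-bad cube of side $\ell$ exists}\iff \ell>g_k.\tag{$*$}$$

Let $Q$ be $k$-bad. There are $d+1$ grids and $d$ axes, so two grids $i\neq j$ have the same axis $s$. Then $I_s$ meets both $E_{i,s}(k)$ and $E_{j,s}(k)$, and so $\ell>g_k$.

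Conversely, let $\ell>g_k$. For some $i\ne j$ and $s$, there is an open interval $I_s$ of length $\ell$ meeting both $E_{i,s}(k)$ and $E_{j,s}(k)$. Match the other $d-1$ grids with the other $d-1$ axes. If grid $h$ is matched with axis $r$, take any open interval $I_r$ of length $\ell$ meeting $E_{h,r}(k)$. The cube with interior $\prod_r I_r$ is $k$-bad. This proves $(*)$.

A cube $Q$ violates $C$-adjacency exactly when it is $k$-bad for some $k$ with $C\ell(Q)<n^{k+1}$. Indeed, a violating cube is $k$-bad for the $k$ with $n^k\le C\ell(Q)<n^{k+1}$, while any grid cube containing a $k$-bad cube has side at least $n^{k+1}$. By $(*)$, a violating cube exists if and only if $Cg_k<n^{k+1}$ for some $k$, that is, if and only if $C\theta<n$. ∎

### Proof of Theorem A

Fix $i\neq j$ and $s$, and for $k\in\mathbb Z$ put
$$u_k=n^{-k}\operatorname{dist}\bigl(E_{i,s}(k),E_{j,s}(k)\bigr)=\|n^{-k}x+t_k\|.$$
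There are finitely many triples $(i,j,s)$. So by Theorem B it suffices to show that (1) and (2) together are equivalent to $\inf_{k\in\mathbb Z}u_k>0$.

Since $t_k=0$ for $k\le0$,
$$(1)\iff\inf_{k\le0}u_k>0.$$
Since $0\le L_i(k)_s,\,L_j(k)_s<n^k$, we have $|t_k|<1$, and so $\|t_k\|=\min(|t_k|,1-|t_k|)$. Moreover, $u_k$ differs from $\|t_k\|$ by at most $n^{-k}|x|$, which tends to $0$ as $k\to\infty$. Hence
$$(2)\iff\liminf_{k\to\infty}u_k>0.$$
Thus $\inf_ku_k>0$ implies (1) and (2). Conversely, (1) and (2) give a positive lower bound for $u_k$ outside a finite set of positive indices. The remaining terms are positive too, because nesting gives $n^ku_k\ge u_0>0$ for $k\ge0$. ∎

## 3. Consequences

### The projection form

The projection $P_s\mathcal G_i$ of $\mathcal G_i$ onto the $s$-th axis is the grid on $\mathbb R$ with endpoint sets $E_{i,s}(k)$. The following is [AH1, Theorem 1.6], strengthened to preserve the constant. Its proof does not need the one-dimensional theorem of [AHJOW].

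**Corollary 1.** *The grids are $C$-adjacent if and only if $P_s\mathcal G_i$ and $P_s\mathcal G_j$ are $C$-adjacent on $\mathbb R$ for all $i\ne j$ and all $s$.*

*Proof.* By definition, $\theta$ is the minimum of the corresponding numbers for the projected pairs. Apply Theorem B in dimensions $d$ and $1$. ∎

### The smallest possible constant

**Corollary 2.**

(a) *If $d+1$ grids with base $n$ are $C$-adjacent, then $C\ge n(d+1)$. This value is attained when $\gcd(n,d+1)=1$.*

(b) *For $n=2$, the smallest constant achieved by any $d+1$ grids is $2p$, where $p$ is the least odd integer greater than $d$.*

*Proof. Construction* (following [Co]). Let $q\ge d+1$ be coprime to $n$, and write $\mathbf 1=(1,\dots,1)$. For $k\ge0$, let $\lambda_i(k)\in\{0,\dots,n^k-1\}$ be the unique solution of
$$i+q\lambda_i(k)\equiv0\pmod{n^k}.$$
Uniqueness gives $\lambda_i(k+1)\equiv\lambda_i(k)\pmod{n^k}$, so $L_i(k)=\lambda_i(k)\mathbf 1$ defines a location function. Take $\delta_i=(i/q)\mathbf 1$.

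For every $k\in\mathbb Z$, the sets $E_{i,s}(k)$ lie in $(n^k/q)\mathbb Z$. They are disjoint for distinct $i$, because $n^m(i-j)/q\notin\mathbb Z$ whenever $i\ne j$ and $m\ge0$. Hence $g_k\ge n^k/q$, with equality for $k=0$. So $\theta=1/q$, and the best constant is $nq$. The choices $q=d+1$ and $q=p$ give the values in (a) and (b).

*Lower bounds.* Let the grids be adjacent, and regard $x_i=(\delta_i)_1$ as $d+1$ points of the circle $\mathbb R/\mathbb Z$. Their mutual distances are at least $g_0\ge\theta>0$. So $\theta\le1/(d+1)$, which proves (a), and also (b) for even $d$.

Now let $n=2$ and let $d$ be odd. Colour the points $x_i$ red and their antipodes $x_i+\frac12$ blue. Points of the same colour are at least $\theta$ apart. Points of different colours are at least $\min(g_{-1},\frac12)\ge\theta/2$ apart.

A half-circle from $x_1$ to $x_1+\frac12$ contains exactly one point from each of the other $d$ antipodal pairs. These points divide it into $d+1$ arcs. The ends of the half-circle have different colours and $d+1$ is even, so the colours cannot alternate. Some arc therefore has ends of the same colour, and
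$$\tfrac12\ge\theta+d\cdot\tfrac\theta2.$$
Thus $2/\theta\ge2(d+2)=2p$. ∎

### The geometric form

Anderson and Hu give a further version of their theorem [AH1, Theorem 8.1] and leave its proof to the reader. We include it for completeness. As they do, we assume that $(\delta_i-\delta_j)_s\notin\mathbb Z$ for all $i\ne j$ and all $s$. This is necessary for adjacency, by (1).

Let $B_i(k)$ be the union of the boundaries of the level-$k$ cubes of $\mathcal G_i$. Put
$$\Lambda_i(k)=\bigcap_{j\ne i}B_j(k),\qquad M_i(k)=B_i(k)\cap[0,n^k)^d,\qquad S_i(k)=\Lambda_i(k)\cap[0,n^k)^d.$$
Let $\operatorname{dev}(M,y)$ be the maximum over $s$ of the distance from $y$ to $M$ along the line through $y$ parallel to the $s$-th axis.

**Corollary 3.** *The grids are adjacent if and only if, for every $i$,*

(i) $\displaystyle\inf_{k\le0}n^{-k}\operatorname{dist}(B_i(k),\Lambda_i(k))>0$, *and*

(ii) $\displaystyle0<\liminf_{k\to\infty}\frac{\operatorname{dist}(M_i(k),S_i(k))}{n^k}\le\limsup_{k\to\infty}\max_{y\in S_i(k)}\frac{\operatorname{dev}(M_i(k),y)}{n^k}<1.$

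*Proof.* Note that $y\in B_i(k)$ exactly when $y_s\in E_{i,s}(k)$ for some $s$. We first show that
$$\min_i\operatorname{dist}(B_i(k),\Lambda_i(k))=g_k.$$
If the left side is less than $\ell$, then some cube of side $\ell$ has interior meeting both $B_i(k)$ and $\Lambda_i(k)$ for some $i$. This cube is $k$-bad, so $g_k<\ell$ by $(*)$.

For the reverse inequality, choose $i\neq j$, $s$, $v\in E_{i,s}(k)$ and $w\in E_{j,s}(k)$ with $|v-w|=g_k$. Matching the other grids with the other axes gives a point of $\Lambda_i(k)$ with $s$-th coordinate $w$. Replacing $w$ by $v$ gives a point of $B_i(k)$ at distance $g_k$ from it. This proves the identity. Hence (i) for all $i$ is equivalent to (1) for all triples.

Now let $k>0$, and let $c_{j,s}$ be the unique point of $E_{j,s}(k)$ in $[0,n^k)$. By our assumption, these points are distinct for fixed $s$. So $S_i(k)$ consists of the points $(c_{\sigma(1),1},\dots,c_{\sigma(d),d})$, where $\sigma$ ranges over the bijections from the axes to the indices $j\neq i$. Also, $M_i(k)$ consists of the $y\in[0,n^k)^d$ with $y_s=c_{i,s}$ for some $s$. It follows that
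$$\operatorname{dist}(M_i(k),S_i(k))=\min_{j\ne i,\,s}|c_{i,s}-c_{j,s}|,\qquad \max_{y\in S_i(k)}\operatorname{dev}(M_i(k),y)=\max_{j\ne i,\,s}|c_{i,s}-c_{j,s}|.$$
For a fixed triple, $u_k=\min(\tau_k,1-\tau_k)$, where $\tau_k=n^{-k}|c_{i,s}-c_{j,s}|$. So (ii) for all $i$ says that $\liminf_{k\to\infty} u_k>0$ for all triples, which is (2). Apply Theorem A. ∎

## 4. Remarks on the definitions

**Test sets.** Replacing half-open test cubes by open cubes, closed cubes or balls affects only the value of $C$. Theorem A is unchanged.

**The constant.** In [AH1] the adjacency constant is written $C_{d,n}$. It must be allowed to depend on the grids, as it does in the proof given there. The families constructed in Corollary 2 satisfy (1) and (2) and have best constant $nq$, with $q$ arbitrarily large.

**The class of grids.** Theorem A is stated, here and in [AH1], for grids of the form $\mathcal G(\delta,L)$, and all our results concern this class. It includes every nested grid whose level-$k$ tiling is a translate of the standard one for each $k$. To see this, take $\delta$ to be a level-$0$ vertex, and for $k\geq 0$ let $\delta+L(k)$ be the level-$k$ vertex in $\delta+[0,n^k)^d$.

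For $d\ge2$, the nesting and tiling axioms alone allow other grids. For example, one can shift the lower half-plane of the standard planar dyadic grid by $(\frac13,0)$. Conditions (1) and (2) are not defined for such a grid, and the representation statement [AH1, Proposition 3.3] should be read with this restriction. We have not used that statement.
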